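\documentclass[reqno,12pt]{amsart}
\usepackage{latexsym,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Gauss transport and the $L_p$ Minkowski problem]
{Gauss transport in a wedge and compactness in the $L_p$ Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\mathbb{R}^d$, $d\ge3$, be a convex body containing the origin,
let $0\le p<1$, and let the $L_p$ surface area measure of $K$ have a density
$f$ with $\lambda^{-1}\le f\le\lambda$. The diameter of $K$ is known to be
bounded in terms of $\lambda$ and $p$ if $d=3$, and if $d=4$, $p=0$.
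We prove that this bound is false in all the remaining cases, that is, whenever
$d+p>4$. For the logarithmic Minkowski problem with $d\ge5$, a single smooth
positive density admits an unbounded continuum of solutions. These solutions
have an edge through the origin. They are found as self-similar Gauss
transports, in the sense of Bogachev and Kolesnikov, inside a thin wedge.
We also show that the bound is true in every dimension if the origin is an
interior point or a smooth boundary point; this covers all classical solutions.
A further consequence is that, for $p<1$, all solutions have $C^1$ boundary
if and only if $d+p\le4$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide when the $L_p$ Minkowski problem
admits an a priori bound for the size of its solutions. The question belongs to
convex geometry, and our main tool comes from mass transportation.
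Let $K\subset\mathbb{R}^d$ be a convex body containing the origin, possibly on
its boundary. Denote by $h_K$ its support function, by $S_K$ its surface area
measure, and by $\sigma$ the surface measure on $S^{d-1}$. The $L_p$ Minkowski
problem of Lutwak \cite{Lut} asks for a body with a prescribed measure
$h_K^{1-p}S_K$. We consider it for $p<1$ and for data comparable to~$\sigma$:
\begin{equation}\label{Lp}
h_K^{1-p}\,dS_K=f\,d\sigma,\qquad \lambda^{-1}\le f\le\lambda .
\end{equation}
For smooth bodies this is the Monge--Amp\`ere equation
$h^{1-p}\det(\nabla^2h+hI)=f$ on the sphere.
The case $p=0$ is the logarithmic Minkowski problem of B\"or\"oczky, Lutwak,
Yang, and Zhang \cite{BLYZ}. For $0\le p<1$ solutions exist
(see \cite{CW}, \cite{CLZ1}, \cite{CLZ2}). The origin may lie on the boundary
of a solution, so one cannot restrict attention to classical solutions.

Is the diameter of a solution bounded in terms of $d$, $p$, and~$\lambda$?
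This $C^0$ estimate is the first step in the continuity method and in
perturbative proofs of uniqueness. For $0\le p<1$ it is known for
origin-symmetric bodies (see \cite{CHLL}) and in the plane (see \cite{CL},
\cite{BS}). Chen, Feng, and Liu \cite{CFL} proved it for $d=3$, $p=0$.
B\"or\"oczky and Saroglou \cite{BS} extended it to $d=3$, $0\le p<1$, and to
$d=4$, $p=0$. In higher dimensions there are results for densities close to a
constant (see \cite{BS} and \cite{HI}). A related question concerns regularity.
Bianchi, B\"or\"oczky, and Colesanti \cite{BBC} showed that every solution of
(\ref{Lp}) has $C^1$ boundary if $d=3$ or $p<4-d$; for curvature bounds with
smooth $f$, see \cite{CKL}. As far as we know, both questions have remained
open outside these ranges.

The solutions of the logarithmic problem are the self-similar solutions of the
Gauss curvature flow with anisotropy~$f$. This flow goes back to Firey
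\cite{Firey}, who also found its monotone entropy. The entropy is the basis
of the convergence theorem of Guan and Ni \cite{GN}, and it was used in
\cite{BG} to produce weak solutions of the $L_p$ problem. For constant $f$
the only smooth self-similar solution is a ball (see \cite{BCD}).
Bogachev and Kolesnikov \cite{BK} discovered that the flow is a
transportation of measures. Passing to a degenerate limit of optimal mappings,
they showed that any convex body can be exhausted by nested convex sets whose
outer normals have a prescribed distribution. No smoothness is required, and
one knows exactly how much volume is removed by each set of normals.
We apply this idea to bodies with edges and flat sides.

In this paper, we answer both questions. Suppose that $d+p>4$. We run the Gauss
transport inside the wedge
$$
\{(y,t,z)\in\mathbb{R}^{d-2}\times\mathbb{R}\times\mathbb{R}\colon\
|z|\le\varepsilon t\}
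$$
with a distribution that gives little mass to the normals pointing towards the
edge. By counting mass we show that the edge is never worn away. The entropy
then selects a self-similar body, which solves (\ref{Lp}) with $\lambda$
independent of~$\varepsilon$. Its boundary is not $C^1$, and its diameter is of
order $\varepsilon^{-1/(d-p)}$. For $p=0$ the density is one fixed smooth
function. This is done in Section~2. In Section~3 we prove that, for
$0\le p<1$, a solution can be large only if its tangent cone at the origin is
thin. In particular, the $C^0$ estimate holds for classical solutions in all
dimensions. In Section~4 we exclude edges for $d+p\le4$, including the
critical case $d+p=4$.

Finally, the threshold $d+p=4$ has local precedents. It is the one suggested by
the singular solutions of Pogorelov and Caffarelli (see \cite{Caf2} and
\cite{BBC}). Daskalopoulos and Savin \cite{DS} showed that for the equation
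$u_t=(\det D^2u)^q$ in $d-1$ variables an edge can persist for some time if
$q>1/(d-3)$; with $q=1/(1-p)$ this reads $d+p>4$.
Here we need a closed body whose edge survives at every scale, with estimates
that are uniform in the angle of the wedge.

\section{Main result}

We assume that $d\ge3$. A convex body is a compact convex set with nonempty
interior. We write $|E|$ for the Lebesgue measure of a set $E$ and $B$ for the
closed unit ball. For standard facts on convex bodies, see \cite{Sch}.
If $0\in K$, the gauge of $K$ is $\|x\|_K=\inf\{u>0\colon\, x\in uK\}$, and
its cone-volume measure is
$$
V_K=d^{-1}h_KS_K .
$$
Thus $V_K(\omega)$ is the volume of the union of the segments $[0,x]$ over all
$x\in\partial K$ having an outer normal in $\omega\subset S^{d-1}$.

Points and directions are written as $x=(y,t,z)$ and
$\theta=(\theta_y,\theta_t,\theta_z)$ in
$\mathbb{R}^{d-2}\times\mathbb{R}\times\mathbb{R}$, and $e=(0,1,0)$.
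For $0<\varepsilon\le1$ let
$$
Q_\varepsilon=\{(y,t,z)\colon\ |y|\le1,\ |z|\le\varepsilon t,\ t\le1\}.
$$

\begin{theorem}\label{main}
Let $4-d<p<1$. There exist $\lambda$ and $C$, depending only on $d$ and $p$,
such that for every $\varepsilon\in(0,1]$ there is a convex body
$L_\varepsilon$ which satisfies {\rm(\ref{Lp})} with some density
$f_\varepsilon$, $\lambda^{-1}\le f_\varepsilon\le\lambda$, and
\begin{equation}\label{sandwich}
C^{-1}\varepsilon^{-\frac1{d-p}}\,Q_\varepsilon\subset L_\varepsilon\subset
C\varepsilon^{-\frac1{d-p}}\,Q_\varepsilon .
\end{equation}
In particular, the tangent cone of $L_\varepsilon$ at the origin is the wedge
$\{|z|\le\varepsilon t\}$, and ${\rm diam}\,L_\varepsilon\to\infty$ as
$\varepsilon\to0$.

If $p=0$ and $d\ge5$, then $f_\varepsilon=f$ is a function in
$C^\infty(S^{d-1})$ that does not depend on~$\varepsilon$.
\end{theorem}

The proof rests on the following result of \cite{BK} (the main theorem and the
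uniqueness theorem of that paper).
{\it Let $\mu$ and $\nu$ be probability measures on a convex body $K$ and on
$B$, respectively, each equivalent to Lebesgue measure. Then there is a unique
continuous function $\varphi\colon\,K\to[0,1]$ with convex sub-level sets such
that the mapping $\varphi\cdot{\rm n}$ takes $\mu$ to~$\nu$. Here ${\rm n}(x)$
is the outer unit normal to $\{\varphi\le\varphi(x)\}$ at $x$, which is defined
almost everywhere.}

Let $|K|=1$ and let $m$ be a probability measure on $S^{d-1}$ equivalent
to~$\sigma$. We take for $\mu$ Lebesgue measure on $K$ and for $\nu$ the image
of $ds\otimes m$ under $(s,\theta)\mapsto s\theta$. We call the family
$K_s=\{\varphi\le s\}$, $0<s\le1$, the Gauss transport of $K$ to~$m$.
The pair $(\varphi,{\rm n})$ has distribution $ds\otimes m$. In particular,
\begin{equation}\label{mass}
|K_s|=s,\qquad |\{x\in K\colon\, {\rm n}(x)\in\omega\}|=m(\omega).
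\end{equation}
Since the sets are nested, for almost every $x\in K\setminus K_s$ one has
\begin{equation}\label{cut}
\langle x'-x,{\rm n}(x)\rangle\le0\quad\hbox{for all } x'\in K_s .
\end{equation}
For a body containing the origin, set
$$
J(K)=\int\log h_K\,dm .
$$
The first lemma is Firey's entropy inequality. We derive it from the
transportation property, so that it applies to nonsmooth bodies with the
origin on the boundary.

\begin{lemma}\label{entropy}
Let $0<a<1$. Suppose that $0\in K_a$ and $\log h_{K_a}\in L^1(m)$. Then
$$
J(a^{-1/d}K_a)\le J(K).
$$
If equality holds, then $V_K=m$.
\end{lemma}

\begin{proof}
Let $h_s=h_{K_s}$ and $j(s)=J(s^{-1/d}K_s)$ for $a\le s\le1$. Nested convex
bodies with continuously varying volume vary continuously in the Hausdorff
metric. Hence $j$ is continuous by dominated convergence.

Fix $a\le b<c\le1$. For almost every $x\in K_c\setminus K_b$ we have
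$$
h_{\varphi(x)}({\rm n}(x))=\langle x,{\rm n}(x)\rangle
\le\|x\|_{K_c}\,h_c({\rm n}(x)).
$$
Taking logarithms and integrating, we find
\begin{equation}\label{shell}
\int_b^c\!\!\int\log\frac{h_s}{h_c}\,dm\,ds
\le\int_{K_c\setminus K_b}\log\|x\|_{K_c}\,dx
\le\frac1d\int_b^c\log\frac sc\,ds .
\end{equation}
Indeed, among the subsets of $K_c$ of volume $c-b$, the integral of
$\log\|x\|_{K_c}$ is largest for the shell $K_c\setminus(b/c)^{1/d}K_c$, and,
up to null sets, only for it. Its value on the shell is the right-hand side.
Thus
$$
\int_b^c\bigl(j(s)-j(c)\bigr)\,ds\le0 .
$$
This implies that $j$ is nondecreasing. Otherwise $j(b)>j(c')$ for some $b<c'$,
and the last inequality fails when $c$ is the first minimum point of $j$ on
$[b,c']$.

If $j(a)=j(1)$, then $j$ is constant, and both inequalities in (\ref{shell})
are equalities for $c=1$ and all $b\in[a,1)$. Hence $K_b=b^{1/d}K$ for these~$b$.
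So, on $K\setminus K_a$, the vector ${\rm n}(x)$ is the normal of $K$ at
$x/\|x\|_K$. Its distribution on this set is $(1-a)V_K$, and it is also
$(1-a)m$.
\end{proof}

A linear change of variables will reduce everything to one wedge. Let
$$
W=\{|z|\le t\},\qquad Q=Q_1,\qquad
h_Q(\theta)=|\theta_y|+(\theta_t+|\theta_z|)^+ .
$$
Let $G$ be the group generated by the orthogonal transformations of $y$ and
the reflection $z\mapsto-z$. For $\tau>0$ we introduce the set of directions
$$
D(\tau)=\{\theta\in S^{d-1}\colon\ \theta_t<0,\ h_Q(\theta)\le\tau|\theta_t|\}.
$$
Fix $\kappa>2$ and $\Lambda>0$. From now on $m$ is $G$-invariant and satisfies,
with some $\delta>0$,
\begin{equation}\label{H1}
m(\theta_t<0)\le\delta,\qquad m(D(\tau))\le\delta\tau^\kappa
\quad\hbox{for } 0<\tau\le1,
\end{equation}
\begin{equation}\label{H2}
\int\log\min(|\theta_y|,|\theta_t|)\,dm\ge-\Lambda .
\end{equation}
If $K$ is $G$-invariant, then so are the sets $K_s$, by the uniqueness
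of~$\varphi$.

The next lemma is the main step. It shows that the transport does not have
enough mass to remove the edge.

\begin{lemma}\label{edge}
For every $\rho>0$ there is $\delta_0=\delta_0(d,\kappa,\rho)>0$ with the
following property. Let $\delta\le\delta_0$, $|K|=1$, and
$\frac\rho2Q\subset K$. If $K_s$ contains a ball of radius $\rho$ centered at a
point $t_0e$ with $t_0\ge0$, then $\frac\rho8Q\subset K_s$.
\end{lemma}

\begin{proof}
Set
$$
\beta=\frac{\kappa-2}{\kappa+d-2}\in(0,1),\qquad
a_i=(1-2^{-\beta})\frac\rho8\,2^{-\beta i},\qquad b_i=a_02^{-i-1},
$$
where $i\ge0$. Let $r_0=\rho/4$ and $r_{i+1}=r_i-a_i$. Then $r_i\to\rho/8$ and
$b_i\to0$. Since $K_s$ is closed, it suffices to prove by induction that
$$
Z_i:=r_iQ+b_ie\subset K_s .
$$

The set $Z_0$ lies in the interior of $\frac\rho2Q$, at distance at least
$c\rho$ from its boundary, where $c=c(d,\kappa)>0$. If some point of $Z_0$ is
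not in $K_s$, then a half of the ball of radius $c\rho$ around it lies in
$\frac\rho2Q\setminus K_s$. All points of $\frac\rho2Q$ satisfy $|x|<\rho$.
By (\ref{cut}), for almost every $x$ in this half-ball,
$$
t_0\langle e,{\rm n}(x)\rangle+\rho\le\langle x,{\rm n}(x)\rangle<\rho ,
$$
so that $\langle e,{\rm n}(x)\rangle<0$. By (\ref{mass}) and (\ref{H1}), the
volume of the half-ball is at most $\delta$. This is impossible for small
$\delta_0$. Hence $Z_0\subset K_s$.

Now let $Z_i\subset K_s$ and suppose that there is
$x_0\in Z_{i+1}\setminus K_s$. Consider the origin-symmetric set
$$
\Pi=\{(y,t,z)\colon\ |y|\le a_i/2,\ |t|+|z|\le b_{i+1}\}.
$$
Since $2b_{i+1}\le a_i/2$, we have $\Pi+b_{i+1}e\subset\frac{a_i}2Q$. Therefore,
$$
x_0+\Pi\subset\Bigl(r_i-\frac{a_i}2\Bigr)Q\subset K,
$$
and every $x\in x_0+\Pi$ satisfies
$$
x+b_ie+\frac{a_i}2Q\subset Z_i\subset K_s .
$$
If, in addition, $x\notin K_s$, then (\ref{cut}) gives, almost everywhere,
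$$
b_i\langle e,{\rm n}(x)\rangle+\frac{a_i}2h_Q({\rm n}(x))\le0 .
$$
As $h_Q(\theta)>0$ for unit vectors with $\theta_t=0$, this means that
$$
{\rm n}(x)\in D(2b_i/a_i)=D(2^{-(1-\beta)i}).
$$
At least one half of $x_0+\Pi$ lies outside $K_s$, because $x_0$ can be
separated from $K_s$ by a hyperplane. So (\ref{mass}) and (\ref{H1}) yield
$$
c(d)\,a_0^d\,2^{-(2+\beta(d-2))i}=\frac{|\Pi|}2\le\delta\,2^{-\kappa(1-\beta)i}.
$$
By the choice of $\beta$ the two exponents coincide. We get a contradiction
if $\delta_0<c(d)a_0^d$, and this condition does not depend on~$i$.
\end{proof}

\begin{lemma}\label{coercive}
Let $K$ be $G$-invariant, $rQ\subset K\subset W$, and $J(K)\le M$, where
$0<r\le1$ and $M\ge0$. If $\delta\le1/2$ and $\delta\log(1/r)\le1$, then
$$
K\subset RQ,\qquad R=e^{2(M+\Lambda+1)} .
$$
\end{lemma}

\begin{proof}
Let $R_y=\max_K|y|$, $R_t=\max_Kt$, and $R'=\max(R_y,R_t)$. Then $K\subset R'Q$,
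and we may assume that $R'\ge1$. By symmetry and convexity, $K$ contains
$R_te$ and, for some $t\ge0$, all points $(y,t,0)$ with $|y|=R_y$. Hence
$$
h_K(\theta)\ge R'\min(|\theta_y|,\theta_t)\quad\hbox{if }\theta_t\ge0 .
$$
For the other directions we use $h_K(\theta)\ge r|\theta_y|$. By (\ref{H1}) and
(\ref{H2}),
$$
M\ge(1-\delta)\log R'-\delta\log(1/r)-\Lambda\ge\tfrac12\log R'-1-\Lambda .
\qedhere
$$
\end{proof}

\begin{proposition}\label{fixed}
There are positive numbers $\delta$, $r$, $R$, depending only on $d$, $\kappa$,
and $\Lambda$, with the following property. Every $G$-invariant probability
measure $m$ that is equivalent to $\sigma$ and satisfies {\rm(\ref{H1})} and
{\rm(\ref{H2})} is the cone-volume measure of a convex body $K$ with
$rQ\subset K\subset RQ$.
\end{proposition}

\begin{proof}
Let $M=\max\{0,\log(2|Q|^{-1/d})\}$ and let $R$ be as in Lemma~\ref{coercive}.
The volume of a convex body does not exceed the product of its inradius and
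its surface area, and surface area is monotone under inclusion. So we can fix
$$
0<\rho_0\le\min(1,|Q|^{-1/d})
$$
such that every convex body $K'\subset RQ$ contains a ball of radius
$\rho_0|K'|$. If $K'$ is $G$-invariant, then, averaging the center over $G$, we
can take it in the form $t_0e$ with $t_0\ge0$. Set
$$
r=\rho_0/8,\qquad a=4^{-d},\qquad\rho_1=a\rho_0,
$$
and note that $\rho_1/2\le r$. Choose $\delta\le1/2$ so small that
$\delta\log(2/\rho_1)\le1$ and Lemma~\ref{edge} applies both with
$\rho=\rho_1$ and with $\rho=2r$.

Let $\mathcal{C}$ be the class of all $G$-invariant convex bodies $K$ such that
$$
|K|=1,\qquad rQ\subset K\subset W,\qquad J(K)\le M .
$$
It contains $|Q|^{-1/d}Q$. By Lemma~\ref{coercive} its members lie in $RQ$, so
$$
r|\theta_y|\le h_K(\theta)\le2R .
$$
By (\ref{H2}), $J$ is continuous on the set of bodies between $rQ$ and $RQ$.
Hence $\mathcal{C}$ is compact in the Hausdorff metric and $J$ attains its
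minimum on~$\mathcal{C}$.

Let us show that $K\in\mathcal{C}$ implies
$$
\widetilde K:=4K_a=a^{-1/d}K_a\in\mathcal{C}.
$$
The body $\widetilde K$ is $G$-invariant, has volume $1$, and lies in~$W$.
Since $K_a\subset RQ$, the set $K_a$ contains a ball of radius $\rho_1$
centered on the ray $\mathbb{R}_+e$. By Lemma~\ref{edge},
$\frac{\rho_1}8Q\subset K_a$, that is, $\frac{\rho_1}2Q\subset\widetilde K$.
Therefore Lemma~\ref{entropy} applies and gives
$$
J(\widetilde K)\le J(K)\le M .
$$
Now Lemma~\ref{coercive} shows that $\widetilde K\subset RQ$. So $\widetilde K$
contains a ball of radius $\rho_0$, and $K_a$ contains a ball of radius
$\rho_0/4=2r$, centered on the same ray. A second application of
Lemma~\ref{edge} gives $\frac r4Q\subset K_a$, that is,
$rQ\subset\widetilde K$. Thus $\widetilde K\in\mathcal{C}$.

If $K$ minimizes $J$ on $\mathcal{C}$, then $J(\widetilde K)=J(K)$, and
$V_K=m$ by Lemma~\ref{entropy}.
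\end{proof}

{\bf Proof of Theorem \ref{main}:}
Here $c$ and $C$ denote positive constants depending only on $d$ and~$p$.
Let $\kappa=d-2+p$, so that $\kappa>2$. Fix a smooth function
$\chi\colon\,\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1/2,\infty)$. For $\gamma\in(0,1]$, to be chosen below, set
$$
f(\theta)=\gamma+\chi(\theta_t).
$$
Let $A(y,t,z)=(y,t,\varepsilon z)$, so that $AQ=Q_\varepsilon$. Define
$$
h_0(\theta)=h_{Q_\varepsilon}(\theta)=h_Q(A\theta),\qquad g=fh_0^p,\qquad
\psi(\theta)=\frac{A\theta}{|A\theta|}.
$$
We have $|\theta_y|\le h_0\le2$ everywhere and $h_0\ge1/2$ where
$\theta_t\ge1/2$. Also
$$
\sigma(|\theta_y|\le\tau)\le C\tau^{d-2}.
$$
Hence $g\le C(1+|\theta_y|^p)$ and $c\le\int g\,d\sigma\le C$, uniformly in
$\gamma$ and~$\varepsilon$. Let $m$ be the image under $\psi$ of the
probability measure proportional to $g\sigma$. It is $G$-invariant and
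equivalent to~$\sigma$.

Let us verify (\ref{H2}). Since $|A\theta|\le1$, the mapping $\psi$ does not
decrease $|\theta_y|$ or $|\theta_t|$. The function
$$
(1+|\theta_y|^p)\,\bigl|\log\min(|\theta_y|,|\theta_t|)\bigr|
$$
is $\sigma$-integrable, because $d-2+p>0$. So (\ref{H2}) holds with
$\Lambda=\Lambda(d,p)$. Take $\delta$, $r$, $R$ from Proposition~\ref{fixed}
for these $\kappa$ and~$\Lambda$.

Next we verify (\ref{H1}). The mapping $\psi$ preserves the hemisphere
$\{\theta_t<0\}$, on which $f=\gamma$. Hence $m(\theta_t<0)\le C\gamma$.
On $\psi^{-1}(D(\tau))$ we have $\theta_t<0$ and $|\theta_y|\le h_0\le\tau$.
Therefore,
$$
m(D(\tau))\le C\gamma\int_{\{|\theta_y|\le\tau\}}
\bigl(\tau^p+|\theta_y|^p\bigr)\,d\sigma\le C\gamma\tau^\kappa .
$$
We fix $\gamma=\gamma(d,p)$ so small that (\ref{H1}) holds for
every~$\varepsilon$.

Let $K$ be given by Proposition~\ref{fixed} and let $L=AK$. A vector $\theta$
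is an outer normal of $L$ at $Ax$ precisely when $\psi(\theta)$ is an outer
normal of $K$ at~$x$. Hence $V_L(\omega)=\varepsilon V_K(\psi(\omega))$, which
means that
$$
h_L\,dS_L=c_\varepsilon\,g\,d\sigma,\qquad
c_\varepsilon=d\varepsilon\Bigl(\int g\,d\sigma\Bigr)^{-1}
\in[c\varepsilon,C\varepsilon].
$$
Moreover, $rQ_\varepsilon\subset L\subset RQ_\varepsilon$, so
$rh_0\le h_L\le Rh_0$. The set $\{h_L=0\}$ is an arc, and it is a null set
for both $\sigma$ and $h_L^{1-p}S_L$. Consequently,
$$
h_L^{1-p}\,dS_L=c_\varepsilon f_\varepsilon\,d\sigma,\qquad
f_\varepsilon=f\cdot(h_0/h_L)^p .
$$
The function $f_\varepsilon$ lies between two positive constants depending only
on $d$ and $p$, and $f_\varepsilon=f$ if $p=0$. The left-hand side is
homogeneous of degree $d-p$ in $L$. So the body
$L_\varepsilon=c_\varepsilon^{-1/(d-p)}L$ has all the required properties.
\qed

\begin{example}
Let $p=0$, $d\ge5$, and let $f$ be the smooth function constructed above.
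For every $\varepsilon\in(0,1]$ the bodies $(-du)^{1/d}L_\varepsilon$, $u<0$,
satisfy $\partial_uh\,dS=-f\,d\sigma$. They form a weak solution of the
anisotropic Gauss curvature flow
$$
\dot x=-f({\rm n})\,\mathcal{K}\cdot{\rm n},
$$
where $\mathcal{K}$ is the Gauss curvature. Thus one flow with a smooth positive
anisotropy has a continuum of self-similar shrinking solutions. They keep an
edge until extinction, and their ratios of diameter to inradius are unbounded.
\end{example}

\section{Compactness}

In this section, we show that thin tangent cones are the only obstruction to
the $C^0$ estimate. For a convex body $K$ containing the origin, let
$$
N(K)=\{\theta\in S^{d-1}\colon\ h_K(\theta)=0\}.
$$
This is the set of outer unit normals at the origin. It is empty if the origin
is an interior point, and it consists of one vector if the origin is a smooth
boundary point. Equation (\ref{Lp}) says nothing about the part of $S_K$
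carried by $N(K)$.

We first control the remaining part. The lemma below is a global form of the
classical volume estimate for sections of solutions to the Monge--Amp\`ere
equation (see \cite{Gut}). Local arguments of this kind were applied to
(\ref{Lp}) in \cite{CW} and \cite{BBC}. What matters here is that the constant
does not depend on the size of~$K$.

\begin{lemma}\label{sublevel}
Let $p<1$, $0\in K$, and $h_K^{1-p}S_K\ge\lambda^{-1}\sigma$. Then
$$
\sigma(h_K\le\tau)\le C(d,p,\lambda)\,\tau^{\frac{d-p}2}
\quad\hbox{for all }\tau>0 .
$$
\end{lemma}

\begin{proof}
We may assume that $h_K(\theta_0)\le\tau$ for some unit vector~$\theta_0$.
Consider the convex body
$$
E=\{\xi\in B\colon\ h_K(\xi)\le\tau\}.
$$
Then $\sigma(h_K\le\tau)\le d|E|$. Let $\xi_0$ be the centroid of $E$ and let
$$
E'=\tfrac34\theta_0+\tfrac18\xi_0+\tfrac18E\subset E,\qquad
\omega=\{\xi/|\xi|\colon\ \xi\in E'\}.
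$$
Since $1/2\le|\xi|\le1$ on $E'$, we have
\begin{equation}\label{omega}
\sigma(\omega)\ge d\,8^{-d}|E|,\qquad h_K\le2\tau\ \hbox{ on }\omega .
\end{equation}

Let $x\in\partial K$ have an outer normal $\xi\in E'$. The affine function
$\ell(\eta)=\tau-\langle x,\eta\rangle$ is nonnegative on $E$, and
$\ell(\xi)=\tau-h_K(\xi)\le\tau$. A nonnegative affine function on $E$ is
bounded by $d+1$ times its value at the centroid. Hence
$$
\max_E\ell\le(d+1)\ell(\xi_0)\le8(d+1)\ell(\xi)\le8(d+1)\tau .
$$
Thus $x$ belongs to the convex body
$$
P=\{x\colon\ |\langle x,\eta\rangle|\le8(d+1)\tau\ \hbox{ for all }\eta\in E\}.
$$
This body is a dilate of the polar of ${\rm conv}(E\cup-E)$, so
$|P|\le C\tau^d/|E|$ by John's theorem. Since $P\supset\tau B$, its surface
area is at most $d|P|/\tau$. The set $\partial K\cap P$ is a part of the
boundary of $K\cap P$. By the monotonicity of surface area we obtain
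$$
S_K(\omega)\le C\tau^{d-1}/|E| .
$$
Together with (\ref{omega}) this gives
$$
d\,8^{-d}|E|\le\sigma(\omega)\le\lambda(2\tau)^{1-p}S_K(\omega)
\le C\tau^{d-p}/|E|,
$$
and the claim follows.
\end{proof}

\begin{theorem}\label{compact}
Let $d\ge3$, $0\le p<1$, and let $K$ satisfy {\rm(\ref{Lp})}. Suppose that
$\langle\theta,v\rangle\le-\alpha$ for all $\theta\in N(K)$, where $v$ is a unit
vector and $0<\alpha\le1$. Then
$$
K\subset C\alpha^{1-d}B
$$
and $K$ contains a ball of radius $\alpha/C$, where $C=C(d,p,\lambda)$.

In particular, this holds with $\alpha=1$ if the origin is an interior point
of $K$ or a smooth point of $\partial K$.
\end{theorem}

\begin{proof}
Outside $N=N(K)$ we have $dS_K=fh_K^{p-1}d\sigma$. Lemma~\ref{sublevel} yields
\begin{align*}
S_K(S^{d-1}\setminus N)
&\le\lambda(1-p)\int_0^\infty\sigma(h_K\le\tau)\,\tau^{p-2}\,d\tau\\
&\le C\int_0^1\tau^{\frac{d+p}2-2}\,d\tau+C\int_1^\infty\tau^{p-2}\,d\tau\le C,
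\end{align*}
because $d+p>2$ and $p<1$. The measure $S_K$ has barycenter zero. Hence
$$
\alpha S_K(N)\le-\int_N\langle\theta,v\rangle\,dS_K
=\int_{S^{d-1}\setminus N}\langle\theta,v\rangle\,dS_K\le C .
$$
So the surface area $\mathcal{A}$ of $K$ is at most $C/\alpha$.

Let $R=\max_K|x|$. Then $h_K(\theta)\ge R\langle\theta,u\rangle^+$ for some unit
vector $u$. Since $p\ge0$,
$$
d|K|=\int fh_K^p\,d\sigma\ge cR^p .
$$
Comparing this with $|K|\le CR^d$, we get $R\ge c$, and then $|K|\ge c$.
Therefore the inradius of $K$ is at least $|K|/\mathcal{A}\ge c\alpha$.
Let $a_1\ge\dots\ge a_d$ be the semi-axes of the John ellipsoid of~$K$. Then
$$
a_d\ge c\alpha,\qquad a_1\cdots a_{d-1}\le C\mathcal{A}\le C/\alpha .
$$
It follows that $R\le2da_1\le C\alpha^{1-d}$.
\end{proof}

\section{Smoothness}

Now we prove that the restriction $d+p>4$ in Theorem~\ref{main} cannot be
relaxed. For $d+p<4$ the next lemma is contained in \cite{BBC}. The argument
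below also covers the case of equality.

\begin{lemma}\label{noedge}
Let $p<1$ and $d+p\le4$. If $K$ satisfies {\rm(\ref{Lp})}, then $N(K)$ contains
at most one vector.
\end{lemma}

\begin{proof}
Suppose that $N(K)$ contains two vectors. They are not opposite, since $K$ has
interior points. So, in suitable orthonormal coordinates,
$K\subset\{t\ge2a|z|\}$ for some $a>0$. Let
$$
u(\xi,\zeta)=h_K(\xi,-1,\zeta),\qquad F=K\cap\{t=z=0\},
$$
where $\xi\in\mathbb{R}^{d-2}$, and regard $F$ as a subset of
$\mathbb{R}^{d-2}$. For $|\zeta|<2a$ we have $u(0,\zeta)=0$, and $F$ is the
face of $K$ with outer normal $(0,-1,\zeta)$. The directional derivative of a
support function is the support function of the corresponding face. Therefore
$u(\tau\xi,\zeta)/\tau$ decreases to $h_F(\xi)$ as $\tau\downarrow0$.
By Dini's theorem,
$$
\sup\bigl\{|u(\xi,\zeta)-h_F(\xi)|\colon\ |\xi|\le\tau,\ |\zeta|\le3a/2\bigr\}
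=o(\tau).
$$
Let $\omega_\tau$ be the set of directions of the vectors $(\xi,-1,\zeta)$ with
$|\xi|\le\tau$ and $|\zeta|\le a$. If $(y,t,z)\in\partial K$ has such an outer
normal, then $z$ is a subgradient of the convex function $u(\xi,\cdot)$
at~$\zeta$. The oscillation of this function on $[-3a/2,3a/2]$ is $o(\tau)$.
Hence $|z|=o(\tau)$ uniformly. These boundary points lie on a graph over the
$(y,z)$-space, the slope at them is bounded, and $y$ is bounded. Thus
$$
S_K(\omega_\tau)=o(\tau).
$$
On the other hand, $\sigma(\omega_\tau)\ge c\tau^{d-2}$ and $h_K\le C\tau$ on
$\omega_\tau$, with constants that may depend on~$K$. By (\ref{Lp}),
$$
c\tau^{d-2}\le\lambda(C\tau)^{1-p}S_K(\omega_\tau)=o(\tau^{2-p}),
$$
which forces $d+p>4$.
\end{proof}

We shall use Caffarelli's localization theorem \cite{Caf1}: if the
Monge--Amp\`ere measure of a convex function on an open convex set lies between
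two positive multiples of Lebesgue measure, then the set where the function
coincides with a supporting affine function either is a single point or has no
extreme points in the domain.

\begin{theorem}\label{final}
Let $d\ge3$.

{\rm(i)} Let $p<1$. All solutions of {\rm(\ref{Lp})}, for all $\lambda$, have
$C^1$ boundary if and only if $d+p\le4$.

{\rm(ii)} Let $0\le p<1$. The solutions of {\rm(\ref{Lp})} have uniformly
bounded diameters for each $\lambda$ if and only if $d+p\le4$.
\end{theorem}

\begin{proof}
If $d+p>4$, both properties fail by Theorem~\ref{main}. Let $d+p\le4$.
Then (ii) follows from Lemma~\ref{noedge} and Theorem~\ref{compact}.

For (i) we argue as in \cite{BBC}. Suppose that the normal cone of $K$ at some
boundary point is not a ray. This cone is pointed, so it has at least two
extreme rays. By Lemma~\ref{noedge}, one of them is spanned by a unit vector
$\theta_1$ with $h_K(\theta_1)>0$. Near $\theta_1$ the measure $S_K$ lies
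between two positive multiples of~$\sigma$. So the restriction of $h_K$ to the
tangent hyperplane of the sphere at $\theta_1$ satisfies the assumption of
the localization theorem in a neighborhood of~$\theta_1$. This restriction
coincides with a supporting affine function on the section of the normal cone.
The section is not a single point and has $\theta_1$ as an extreme point,
which is a contradiction. Hence every boundary point has a unique normal, and
$\partial K$ is of class~$C^1$.
\end{proof}

The positive part of assertion (ii) is the result of \cite{CFL} and \cite{BS},
obtained here by a different method.

\begin{remark}
By (\ref{sandwich}), the body $L_\varepsilon$ has two facets passing through
the origin. They give two atoms of $S_{L_\varepsilon}$, which are invisible in
equation (\ref{Lp}). This is why the angle of the wedge is a free parameter.
For $0\le p<1$ and small $\varepsilon$, Theorem~\ref{compact} shows that
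$L_\varepsilon$ is not a limit of classical solutions with the same~$\lambda$.
Thus, for $d+p>4$, a priori estimates for classical solutions do not extend to
weak solutions by approximation.
\end{remark}

\begin{remark}
For $p\ne0$ the densities $f_\varepsilon$ in Theorem~\ref{main} may depend on
$\varepsilon$, and we have only shown that they lie between two fixed positive
constants. This is what Theorem~\ref{final} requires. The stronger statement
with one smooth density is proved here only for the logarithmic problem.
\end{remark}

\end{document}
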